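\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{Remark}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Spanners in randomly weighted graphs:\\ Euclidean embeddings of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $t$-spanner of a graph with edge lengths is a set of edges that preserves all distances up to a factor $t$. We take an \emph{arbitrary} graph on $n$ vertices, place its vertices at independent uniform points of $[0,1]^d$, $d\ge2$, and give each edge its Euclidean length. We prove that the sparsest $(1+\e)$-spanner has $O(\e^{-(d-1)/2}n\log^dn)$ edges in expectation, and $O(\e^{-(d-1)/2}n\log^d(2/p))$ edges if the minimum degree is at least $pn$. These bounds are attained by $G_{n,p}$. This closes the gap left by Frieze and Pegden, who treated $G_{n,p}$ in the plane, and it disproves their conjecture that $O_\e(n)$ edges suffice. We also prove a near-linear bound when both the graph and the points are arbitrary, in any doubling metric, and only the assignment of vertices to points is random.
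\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a simple graph on $n\ge 2$ vertices in which each edge $e$ has a length $\ell_e>0$. For $H\subseteq E$, write $\dist_H(u,v)$ for the length of a shortest path from $u$ to $v$ in $(V,H)$. We call $H$ a \emph{$t$-spanner} if $\dist_H(u,v)\le t\dist_E(u,v)$ for all $u,v$. It is enough for this that $\dist_H(u,v)\le t\ell_{uv}$ for every edge $uv$. We write $s_\e$ for the least size of a $(1+\e)$-spanner. Background can be found in the survey \cite{Aetal} and the book \cite{NS}.

Suppose that the vertices are points of $\mathbb R^d$ and the lengths are Euclidean. If $G$ is complete, then the cone construction of Yao \cite{Yao} gives $s_\e=O(\e^{1-d}n)$, which Le and Solomon \cite{LS} showed to be tight in the worst case. If only some pairs are edges, then the geometry may be of no help. A complete bipartite graph between two small distant clusters needs all of its edges. Gudmundsson and Smid \cite{GS} found, for each fixed $t>1$, geometric graphs whose $t$-spanners all have $\Omega(n^{1+1/t})$ edges.

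Now give each $v\in V$ an independent uniform position $X_v\in[0,1]^d$ and let $\ell_{uv}=|X_u-X_v|$. We denote the result by $\cX_G$, and by $\cX_p$ when $G=G_{n,p}$. Distances in $\cX_p$ were studied by Mehrabian and Wormald \cite{MW} and by Frieze and Pegden \cite{FP}. Spanners of $\cX_p$ are the subject of \cite{FP2}, which is our starting point. For $d=2$ and fixed $\e,\theta>0$, Frieze and Pegden proved there that $\E(s_\e)=O_{\e,\theta}(p^{-\theta}n)$ if $np^{1+\theta}\to\infty$, with a constant of the form $\e^{-O(1/\e)}$. They also proved that $s_\e=\Omega(\e^{-1/2}n)$ w.h.p.\ if $np^2\to\infty$. They conjectured that $s_\e=O_\e(n)$ w.h.p., and asked for the true dependence on $\e$ and $p$ and for an extension to $d\ge3$.

Their proof relies on the independence of the edges of $G_{n,p}$. Our main result is that the graph need not be random at all. Throughout, $d\ge2$ and $0<\e\le1/2$, and hidden constants depend only on $d$ unless we say otherwise.

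\begin{theorem}\label{th1}
Let $G$ be any graph on $n$ vertices.
\begin{enumerate}[(a)]
\item $\E(s_\e(\cX_G))=O(\e^{-(d-1)/2}\,n\log^dn)$.
\item If $G$ has minimum degree at least $pn>0$, then $\E(s_\e(\cX_G))=O(\e^{-(d-1)/2}\,n\log^d(2/p))$.
\end{enumerate}
\end{theorem}

The spanner is defined in \eqref{defH}. The next theorem shows that the bound cannot be improved.

\begin{theorem}\label{th2}
Let $0<p\le1$ and $\Phi=\min\{n^2p,\ \e^{-(d-1)/2}n\log^d(2/p)\}$.
\begin{enumerate}[(a)]
\item $\E(s_\e(\cX_p))=\Theta(\Phi)$.
\item If $p\to0$ and $n^2p\to\infty$, then $s_\e(\cX_p)=\Omega(\Phi)$ w.h.p.
\end{enumerate}
\end{theorem}

\begin{Remark}
Part (b) shows that the conjecture of \cite{FP2} fails whenever $p\to0$ and $np\to\infty$. The case $p=n^{-1/2}$ shows that the factor $\log^dn$ in Theorem \ref{th1}(a) is needed. Up to a constant factor, then, no graph is harder to span than a random one.
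\end{Remark}

A near-linear bound holds even if the points are chosen by an adversary. Say that a metric space is \emph{$(A,\kappa)$-doubling} if, for all $r>0$ and $s\ge1$, every ball of radius $r$ is a union of at most $As^\kappa$ sets of diameter at most $r/s$. Subsets of $\mathbb R^d$ have this property with $\kappa=d$, and so do spaces of doubling dimension $\kappa$.

\begin{theorem}\label{th3}
Let $G$ be any graph on $n$ vertices and let $P$ be any $(A,\kappa)$-doubling metric space with $n$ points. Map $V$ to $P$ by a uniformly random bijection, and give each edge the distance between its ends. Then $\E(s_\e)=O_{A,\kappa}(\e^{-\kappa}n\log^{\kappa+1}n)$.
\end{theorem}

\begin{Remark}
By conditioning, Theorem \ref{th3} covers independent positions drawn from any atomless distribution on $\mathbb R^d$. It also covers, on any fixed point set, any random graph whose law is invariant under permuting the vertices. Thus every worst-case example, such as those of \cite{GS}, is destroyed by shuffling the vertices among the same points.
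\end{Remark}

We mention two related lines of work. Frieze and Pegden \cite{FP1} found the size of the sparsest 1-spanner for a class of dense graphs with independent exponential lengths. Har-Peled and Lusardi \cite{HL} construct Euclidean spanners that serve most pairs after random edge failures.

\section{Lower bound: the proof of Theorem \ref{th2}}
The upper bound in (a) follows from Theorem \ref{th1}. The bound $n^2p$ is trivial. If $p<n^{-1/2}$ we use Theorem \ref{th1}(a). Otherwise $G_{n,p}$ has minimum degree at least $pn/4$ with probability $1-O(n^{-2})$, and we use Theorem \ref{th1}(b).

For the lower bound we count edges that have no short alternative, as in \cite{FP2}, but we take account of alternative paths with any number of edges. For a unit vector $\xi$ let
\[
\psi(z)=|z|-(1-\e)\langle z,\xi\rangle=(1-\e)(|z|-\langle z,\xi\rangle)+\e|z|\ge0,
\]
and let $\nu=\vol\{\psi\le1\}$. If $\psi(z)\le1$, then $|z|\le1/\e$ and $|z|-\langle z,\xi\rangle\le2$. The component of $z$ orthogonal to $\xi$ then has squared length at most $4/\e$. Hence $\nu=O(\e^{-(d+1)/2})$. Since $\vol\{\psi\le x\}=\nu x^d$, the Dirichlet integral gives
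\begin{equation}\label{dir}
\vol\Big\{(z_1,\dots,z_k):\sum_{i=1}^k\psi(z_i)\le x\Big\}=\frac{(d!\,\nu x^d)^k}{(dk)!}.
\end{equation}
Let $y=\log(1+\tfrac12p^{-1/2})=\Theta(\log(2/p))$ and define $r$ by $d!\,\nu\,np\,(2\e r)^d=y^d$. Then
\[
r^d=\Omega\left(\frac{\e^{-(d-1)/2}\log^d(2/p)}{np}\right)\quad\text{and}\quad\mu:=n^2p\min\{1,r^d\}=\Omega(\Phi).
\]

Condition on $uv$ being an edge and on $X_u,X_v$, where $\ell=|X_u-X_v|\le r$, and take $\xi=(X_v-X_u)/\ell$. Suppose that a path from $u$ to $v$ has $k\ge1$ interior vertices and length at most $(1+\e)\ell$. Its edge vectors $z_1,\dots,z_{k+1}$ satisfy $\sum_i\psi(z_i)\le(1+\e)\ell-(1-\e)\ell\le2\e r$. By \eqref{dir}, applied to the first $k$ of these vectors, the expected number of such paths is at most
\[
\sum_{k\ge1}n^kp^{k+1}\frac{(d!\,\nu(2\e r)^d)^k}{(dk)!}=p\sum_{k\ge1}\frac{y^{dk}}{(dk)!}\le p(e^y-1)=\frac{p^{1/2}}2 .
\]
Let $N$ be the number of edges of length at most $r$, and let $N'$ be the number of these that have such a path. Then $s_\e\ge N-N'$, $\E(N)=\Theta(\mu)$ and $\E(N')\le p^{1/2}\E(N)/2$. This proves (a).

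Under the hypotheses of (b), $N'=o(\mu)$ w.h.p.\ by the Markov inequality. Divide the cube into $O(1+r^{-d})=o(n)$ subcubes of diameter at most $r$. By convexity, $\Omega(\mu/p)$ pairs of points share a subcube, wherever the points lie. Given the points, $N$ is therefore binomial with mean $\Omega(\mu)$. Since $\mu\to\infty$, we get $N=\Omega(\mu)$ w.h.p. \qed

\section{Upper bound: the proof of Theorem \ref{th1}}
Part (a) follows from (b) by deleting the isolated vertices and taking $p=1/n$. So assume that $G$ has minimum degree at least $pn$, and put $L=\log_2(2/p)$.

We first set the geometry aside and study first passage percolation on $G$ with random costs on the vertices. A vertex has cost $2^i$ with probability proportional to $2^{di}$, which imitates the distance to a random point of a narrow cone. A coupling then turns cheap paths of $G$ into almost straight paths of $\cX_G$.

There are two difficulties. The length at which an edge becomes redundant varies from edge to edge, and paying separately for each scale would lose a factor $L$. We avoid this by a ball-growing argument in which all scales share one budget. Also, the path that replaces an edge may use edges that are themselves replaced, so errors could accumulate. We avoid this by allowing a path to enter a costly vertex only along an edge that will be kept at the corresponding length.

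\subsection{Bypasses}
Suppose that we have sets $E=E_0\supseteq E_1\supseteq\cdots$, to be chosen shortly, and \emph{labels} $h(w)\in\{0,1,2,\dots\}\cup\{\infty\}$ for $w\in V$. A path $(w_0,w_1,\dots,w_k)$ is \emph{admissible} if
\[
h(w_i)<\infty\quad\text{and}\quad w_{i-1}w_i\in E_{h(w_i)}\qquad\text{for }1\le i\le k.
\]
Its \emph{cost} is $\sum_{i=1}^k2^{h(w_i)}$. The label of $w_0$ plays no part. Let $B_t(x)$ be the set of ends of admissible paths from $x$ of cost at most $t$, including $x$ itself. For an edge $e=uv$, define $B^e_t(x)$ in the same way after resetting $h(u)$ and $h(v)$ to $\infty$.

We say that $e$ is \emph{$t$-bypassed} if some edge other than $e$ has one end in $B^e_t(u)$ and the other in $B^e_t(v)$. We note three properties.
\begin{enumerate}[(B1)]
\item Whether $e$ is $t$-bypassed does not depend on $h(u),h(v)$.
\item If $e$ is $t$-bypassed, it remains so when labels are decreased.
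\item If $e$ is not $t$-bypassed, then $B^e_t(u)\cap B^e_t(v)=\emptyset$.
\end{enumerate}
For (B3), a common vertex would differ from $u$ and $v$, and the last edge of the path to it from $u$ would show that $e$ is $t$-bypassed.

Let $\Pr_{\lambda,j}$ be the law under which the labels are independent, equal to $i$ with probability $\lambda2^{di}$ for $0\le i\le j$, and equal to $\infty$ otherwise. This is well defined if $2\lambda2^{dj}\le1$. Under this law only $E_0,\dots,E_j$ matter.

Let $J\ge0$ be the largest integer with $2^{dJ}\le\min\{n,p^{-3}\}$, and put
\[
q=\frac1{32n},\qquad M=d(J+1)=O(L),\qquad K=M^{1/d},\qquad t_j=K2^j.
\]
Under $\Pr_{q,j}$ with $j\le J$, a vertex has a finite label with probability at most $2q2^{dJ}\le1/16$. We now define, for $j=0,1,\dots,J$ in turn,
\begin{equation}\label{defEj}
E_{j+1}=\{e\in E_j:\ \Pr_{q,j}(e\text{ is not $t_j$-bypassed})>1/2\}.
\end{equation}
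The \emph{class} of $e$ is $c(e)=\max\{j\le J+1:e\in E_j\}$. The classes are determined by $G$ and $p$, and do not depend on the embedding.

\subsection{Detours}
Let $e=uv$ be an edge of $\cX_G$ and let $0<\eta<1$. An \emph{$\eta$-detour} for $e$ is a walk from $u$ to $v$ in $G-e$ with one distinguished edge $f$, the \emph{jump}, such that the total length $\Lambda$ of the other edges, the \emph{steps}, satisfies
\begin{equation}\label{detour}
\Lambda\le\ell_e/5\quad\text{and}\quad\ell_f+(1-\eta)\Lambda\le\ell_e.
\end{equation}
There is at least one step, and the points are almost surely distinct, so $\ell_f<\ell_e$.

\begin{lemma}\label{embed}
There is a constant $0<\beta\le d^{-d/2}$, depending only on $d$, with the following property. Let $0<\eta\le1/4$, $a>0$, $0\le j\le J$, $t\ge2^j$ and $\lambda=\beta\eta^{(d-1)/2}a^d$. Let $e=uv\in E$, and condition on $X_u,X_v$, where $\ell_e\ge10at$. Then $2\lambda2^{dj}\le1$, and with probability at least $\Pr_{\lambda,j}(e\text{ is $t$-bypassed})$ the edge $e$ has an $\eta$-detour in which every step $g$ satisfies $\ell_g\le a2^{c(g)}$.
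\end{lemma}

\begin{proof}
Put $\ell=\ell_e$, $\xi=(X_v-X_u)/\ell$ and $\gamma=(\eta/31)^{1/2}\le1/10$. Let $D$ be the set of points of the cube within distance $\gamma\ell$ of $(X_u+X_v)/2$. It contains a copy of the cube scaled by $\gamma\ell/\sqrt d$, so $\vol D\ge(\gamma\ell/\sqrt d)^d$.

Call a point $P$ of the cube \emph{near $u$} if $|P-X_u|\le\ell/10$ and $P$ is within distance $\gamma\ell$ of the line $X_uX_v$. For such $P$ and $0<b\le\ell$, define the cone
\[
\cK(P,b)=\{P+x(Q-P):\ Q\in D,\ 0\le x\le b/\ell\}.
\]
By convexity it lies in the cube and within distance $\gamma\ell$ of the line. For $Q\in D$, the vector $Q-P$ has length at most $\ell$, component at least $0.3\ell$ along $\xi$, and component at most $2\gamma\ell$ orthogonal to $\xi$. So every vector from $P$ into $\cK(P,b)$ has length at most $b$ and makes an angle at most $7\gamma$ with $\xi$.

Some section of $D$ orthogonal to $\xi$ has $(d-1)$-dimensional volume at least $\vol D/(2\gamma\ell)$. The pyramid over this section with apex $P$ lies in $\cK(P,\ell)$ and has height at least $0.3\ell$. Therefore
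\begin{equation}\label{conevol}
\vol\cK(P,b)\ge\Big(\frac b\ell\Big)^d\cdot\frac{0.3\ell}{d}\cdot\frac{\vol D}{2\gamma\ell}\ge2\beta\eta^{(d-1)/2}b^d,
\end{equation}
where $\beta=0.075\,d^{-1-d/2}31^{-(d-1)/2}$. Taking $b=a2^j$ gives $2\lambda2^{dj}\le1$. All of this holds for points near $v$ as well, with $-\xi$ in place of $\xi$.

Now take labels with law $\Pr_{\lambda,j}$ and run Dijkstra's algorithm from $\{u,v\}$, in the following form. Initially $u,v$ are \emph{found} and $T(u)=T(v)=0$. While there is an unprocessed found vertex $x$ with $T(x)\le t$, choose one with $T(x)$ least, breaking ties by a fixed rule, and process it. To process $x$, consider each neighbour $w$ that is not yet found. Go in increasing order through those $i\le j$ for which $xw\in E_i$ and the question
\begin{equation}\label{question}
\text{``is $h(w)=i$?''}
\end{equation}
has not been asked before. Ask it, and stop at the first positive answer. In that case $w$ is found, its parent is $x$, and $T(w)=T(x)+2^i$.

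A vertex $w$ with label $i$ is found by the first processed $x$ with $xw\in E_i$. So the processed vertices are exactly those of $B^e_t(u)\cup B^e_t(v)$. They form two disjoint trees, rooted at $u$ and $v$. If $e$ is $t$-bypassed, then $G-e$ contains a walk from $u$ to $v$ through processed vertices, and so
\begin{equation}\label{meet}
\text{some edge }f\ne e\text{ joins the two trees.}
\end{equation}
The event \eqref{meet} depends only on the answers. Because the sets $E_i$ are nested, the questions about $w$ that precede \eqref{question} are exactly those for $0,1,\dots,i-1$.

We run the same algorithm on $\cX_G$, replacing \eqref{question} by the question ``is $X_w\in S$?''. Here $S$ is a subset of $\cK(X_x,a2^i)$ that has volume exactly $\lambda2^{di}$ and is disjoint from the sets used in earlier questions about $w$. On a positive answer we reveal $X_w$. By induction, a processed vertex $x$ lies within distance $aT(x)\le\ell/10$ of its root and within distance $\gamma\ell$ of the line. It is thus near its root, and the cone is defined. The set $S$ exists because the cone has volume at least $2\lambda2^{di}$ by \eqref{conevol}, while the earlier sets have total volume $\sum_{i'<i}\lambda2^{di'}<\lambda2^{di}$.

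Given the past, the answer is positive with probability $\lambda2^{di}/(1-\sum_{i'<i}\lambda2^{di'})$ in both versions of the algorithm. The two sequences of answers therefore have the same law. So \eqref{meet} occurs in $\cX_G$ with probability at least $\Pr_{\lambda,j}(e\text{ is $t$-bypassed})$.

When it occurs, take $f$ as the jump and the tree paths to its ends as the steps. A step $g$ found by a question with index $i$ has $g\in E_i$ and $\ell_g\le a2^i\le a2^{c(g)}$. Also $\Lambda\le2at\le\ell/5$. Traversed from $u$ to $v$, each step makes an angle at most $7\gamma$ with $\xi$. So the jump has a component $z\in[\ell-\Lambda,\ \ell-\Lambda\cos7\gamma]$ along $\xi$, and a component at most $7\gamma\Lambda$ orthogonal to $\xi$. Since $z\ge4\Lambda$,
\[
\ell_f\le z+\frac{49\gamma^2\Lambda^2}{2z}\le\ell-\Lambda+49\gamma^2\Lambda\Big(\frac12+\frac18\Big)\le\ell-(1-\eta)\Lambda.\qedhere
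\]
\end{proof}

\subsection{The spanner}
From now on $\eta=\e/4$, and $\eta_m=\eta/(m+2)^2$ for $m\ge0$. Define $\rho$ by $\beta\eta^{(d-1)/2}\rho^d=q$, and let
\[
r_e=10\rho\,t_{c(e)},\qquad r_*=10\rho\,t_{J+1}.
\]
Thus $r_e\le r_*$. An edge has \emph{rank} $m\ge0$ if $2^mr_*<\ell_e\le2^{m+1}r_*$, and rank $-1$ if $\ell_e\le r_*$. Let
\begin{align*}
H_1&=\{e:\ \ell_e\le r_e\},\\
H_2&=\{e:\ r_e<\ell_e\le r_*\text{ and $e$ has no $\eta$-detour with all steps in }H_1\},\\
H_3&=\{e:\ e\text{ has some rank $m\ge0$ and has no $\eta_m$-detour}\},
\end{align*}
and
\begin{equation}\label{defH}
H=H_1\cup H_2\cup H_3.
\end{equation}

\begin{lemma}\label{stretch}
$H$ is a $(1+\e)$-spanner of $\cX_G$.
\end{lemma}

\begin{proof}
Let $\sigma_{-1}=1/(1-\eta)$ and $\sigma_m=\sigma_{m-1}/(1-\eta_m)$. Since $\sum_m\eta_m\le\eta$, we have $\sigma_m\le1/(1-2\eta)\le1+\e$. We show by induction on length that an edge $e=uv$ of rank $m$ has $\dist_H(u,v)\le\sigma_m\ell_e$. As for the Yao graph, the short edges of the replacement path pay for their own error. We may assume that $e\notin H$.

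If $m=-1$, then $e$ has an $\eta$-detour whose steps are in $H$ and whose jump $f$ is shorter than $e$. By induction and \eqref{detour},
\[
\dist_H(u,v)\le\sigma_{-1}\ell_f+\Lambda=\sigma_{-1}(\ell_f+(1-\eta)\Lambda)\le\sigma_{-1}\ell_e.
\]
If $m\ge0$, then $e$ has an $\eta_m$-detour. Its steps have length at most $\ell_e/5$, and so have rank at most $m-1$. Hence
\[
\dist_H(u,v)\le\sigma_m\ell_f+\sigma_{m-1}\Lambda=\sigma_m(\ell_f+(1-\eta_m)\Lambda)\le\sigma_m\ell_e.\qedhere
\]
\end{proof}

It remains to bound the expected sizes of $H_1,H_2,H_3$. We will use repeatedly that $\Pr(\ell_e\le r)\le(2r)^d$.

\subsection{$\E(|H_1|)$}
The next lemma is the heart of the proof. It holds for every graph, and measures the cost of an edge against the growth of the balls around one of its ends. Ball growing in the construction of spanners goes back to Awerbuch \cite{Aw}.

\begin{lemma}\label{main}
$\displaystyle\sum_{e\in E}q\,t_{c(e)}^d=O(nL^d)$.
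\end{lemma}

\begin{proof}
For $u\in V$ and $0\le j\le J$ let
\[
\Delta_j(u)=\E_{q,j}\big(\log_2|B_{t_j}(u)|-\log_2|B_{t_j/2}(u)|\big)\ge0 .
\]
We obtain $\Pr_{q,j-1}$ from $\Pr_{q,j}$ by changing the label $j$ to $\infty$, which can only shrink the balls. Also $t_j/2=t_{j-1}$. So the sum over $j$ telescopes:
\begin{equation}\label{budget}
\sum_{j=0}^J\Delta_j(u)\le\E_{q,J}\big(\log_2|B_{t_J}(u)|\big)\le\log_2(1+2qn2^{dJ})\le3L.
\end{equation}
Here we used Jensen's inequality and the fact that every vertex of $B_{t_J}(u)$ other than $u$ has a finite label. We will prove that, for $0\le j\le J$,
\begin{equation}\label{onescale}
q\,t_j^d\,|E_{j+1}|=O\Big(\sum_{u\in V}(K+\Delta_j(u))^d\Big).
\end{equation}
The lemma follows from this. Indeed $K^d=M$, so \eqref{budget} and \eqref{onescale} give
\[
\sum_eq\,t_{c(e)}^d\le q\,t_0^d|E|+\sum_{j=0}^Jq\,t_{j+1}^d|E_{j+1}|=O\big(nM+n(J+1)M+nL^d\big),
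\]
and $(J+1)M=O(L^2)=O(L^d)$.

Fix $j$, write $t=t_j$, and work under $\Pr_{q,j}$. Let
\[
\alpha_u=\frac{t}{64(K+\Delta_j(u))}\le\frac{2^j}{64},\qquad U=\{u:\alpha_u\ge1\}.
\]
For $u\in U$, let $\tau_u=2^{i(u)}$ be the largest power of two not exceeding $\alpha_u$. Then $0\le i(u)\le j$ and $\tau_u\le t/64$. Choose $s$ uniformly from $[t/2,3t/4]$, independently of the labels. For $u\in U$ and $e=uv\in E_j$, define the event
\[
\cA(u,v)=\big\{e\text{ is not $t$-bypassed and }|B^e_{s+\tau_u}(u)|\le2|B^e_s(v)|\big\}.
\]

\begin{claim}\label{cl1}
For each $u\in U$, $\displaystyle\sum_{v:\,uv\in E_j}\Pr(\cA(u,v))\le\frac3{q\tau_u^d}$.
\end{claim}

\noindent\textbf{Proof of Claim \ref{cl1}:}
Write $\tau=\tau_u$. Let $N$ be the set of $v$ such that $uv\in E_j$, $h(v)=i(u)$ and $\cA(u,v)$ occurs. The event $\cA(u,v)$ is independent of $h(v)$, and $\Pr(h(v)=i(u))=q\tau^d$. So it is enough to show that $|N|\le3$ always.

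Let $v\in N$, $e=uv$ and $D_v=B^e_s(v)$. Consider an admissible path from $u$ of cost at most $s+\tau\le t$. If it avoids $v$, then it ends in $B^e_{s+\tau}(u)$. If it contains $v$, then its first edge is $e$. For otherwise the vertex before $v$ would lie in $B^e_t(u)\setminus\{u\}$, and $e$ would be $t$-bypassed. Since $v$ costs $\tau$, such a path ends in $D_v$. Conversely, $e\in E_j\subseteq E_{i(u)}$, so every vertex of $D_v$ is reached from $u$ through $e$ at cost at most $s+\tau$. Thus
\[
B_{s+\tau}(u)=B^e_{s+\tau}(u)\cup D_v,
\]
and the union is disjoint by (B3).

This has two consequences. First, $|D_v|\ge|B_{s+\tau}(u)|/3$, because $\cA(u,v)$ occurs. Second, \emph{every} admissible path of cost at most $s+\tau$ from $u$ to $D_v$ begins with $uv$. So the sets $D_v$, $v\in N$, are pairwise disjoint subsets of $B_{s+\tau}(u)$, and there are at most three of them.

\noindent\textbf{End of proof of Claim \ref{cl1}}

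\begin{claim}\label{cl2}
If $uv\in E_{j+1}$ and $u,v\in U$, then $\Pr(\cA(u,v))+\Pr(\cA(v,u))\ge1/4$.
\end{claim}

\noindent\textbf{Proof of Claim \ref{cl2}:}
The function $\Gamma(x)=\log_2|B_x(u)|$ is non-decreasing, so
\[
\int_{t/2}^{3t/4}\big(\Gamma(x+\tau_u)-\Gamma(x)\big)\,dx\le\tau_u\big(\Gamma(t)-\Gamma(t/2)\big).
\]
Hence $\E(\Gamma(s+\tau_u)-\Gamma(s))\le4\tau_u\Delta_j(u)/t\le1/16$. By the Markov inequality,
\begin{equation}\label{slow}
|B_{s+\tau_u}(u)|\le2|B_s(u)|
\end{equation}
with probability at least $15/16$, and the same holds for $v$. By \eqref{defEj}, with probability at least $\frac12-\frac2{16}-\frac2{16}=\frac14$ all of the following occur: $e=uv$ is not $t$-bypassed, \eqref{slow} holds for both $u$ and $v$, and $h(u)=h(v)=\infty$. The last condition means that the balls $B^e$ and $B$ coincide. If now $|B_s(u)|\le|B_s(v)|$ then $\cA(u,v)$ occurs, and otherwise $\cA(v,u)$ does.

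\noindent\textbf{End of proof of Claim \ref{cl2}}

By the two claims, at most $\sum_{u\in U}12/(q\tau_u^d)$ edges of $E_{j+1}$ have both ends in $U$. A vertex $u\notin U$ has at most $n\le1/(q\alpha_u^d)$ edges. As $\tau_u\ge\alpha_u/2$, we get $|E_{j+1}|=O\big(\sum_u1/(q\alpha_u^d)\big)$, which is \eqref{onescale}.
\end{proof}

Since $\rho^d=O(\e^{-(d-1)/2}q)$, Lemma \ref{main} gives
\begin{equation}\label{H1}
\E(|H_1|)\le\sum_e(2r_e)^d=O(\e^{-(d-1)/2}nL^d).
\end{equation}

\subsection{$\E(|H_2|)$}
\begin{lemma}\label{lemH2}
$\Pr(e\in H_2)=O(r_e^d)$ for every edge $e$.
\end{lemma}

\begin{proof}
Let $j=c(e)$. If $j=J+1$ then $r_e=r_*$ and $e\notin H_2$, so assume that $j\le J$. Condition on the positions of the ends of $e$, and suppose that $\ell_e^d\ge kr_e^d$ for an integer $1\le k\le M$. We apply Lemma \ref{embed} with $a=k^{1/d}\rho$ and $t=t_j$, so that $\lambda=kq$.

A label with law $\Pr_{kq,j}$ is stochastically at most the minimum of $k$ independent labels with law $\Pr_{q,j}$. Since $e\notin E_{j+1}$, it follows from (B2) and \eqref{defEj} that
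\[
\Pr_{kq,j}(e\text{ is not $t_j$-bypassed})\le2^{-k}.
\]
A step $g$ of the detour given by Lemma \ref{embed} has $\ell_g\le a2^{c(g)}\le\rho K2^{c(g)}\le r_g$, and so $g\in H_1$. Thus $e\in H_2$ with conditional probability at most $2^{-k}$. Summing over the possible lengths,
\[
\Pr(e\in H_2)\le\sum_{k=1}^{M-1}2^{-k}\cdot2^d(k+1)r_e^d+2^{-M}(2r_*)^d=O(r_e^d).
\]
For the last term we used $2^{-M}r_*^d=(10\rho t_0)^d\le r_e^d$.
\end{proof}

So $\E(|H_2|)$ also satisfies the bound in \eqref{H1}.

\subsection{$\E(|H_3|)$}
This is the only place where the minimum degree is used. Under $\Pr_{\lambda,0}$, the vertices of finite label form a random set $W$ of density $\lambda$. Each costs 1, and every edge may be used.

\begin{lemma}\label{dense}
If $0<\lambda\le1/2$, then $\displaystyle\sum_{e\in E}\Pr_{\lambda,0}(e\text{ is not $2$-bypassed})=O\big(n^2(\lambda pn)^{-3/2}\big)$.
\end{lemma}

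\begin{proof}
Let $Q=\lambda pn$. We may assume that $Q\ge16$. Thin $W$ independently to a set $Y$ of density $\lambda'=Q^{1/4}/(pn)\le\lambda/8$. For each vertex $u$ that has a neighbour in $Y$, choose one and call it $y(u)$. Let $F$ be the set of edges that are not 2-bypassed, and whose ends both lie in $W\setminus Y$ and both have a neighbour in $Y$.

Orient the edges of $F$ arbitrarily. Suppose that distinct edges $uv,u'v'\in F$ have $y(u)=y(u')$ and $y(v)=y(v')$. The walk $(u,y(u),u',v',y(v),v)$ avoids the edge $uv$. It therefore contains a path from $u$ to $v$ with between one and four interior vertices, all in $W$. Then $uv$ is 2-bypassed, a contradiction. Hence $|F|\le|Y|^2$, and so $\E(|F|)\le2Q^{1/2}p^{-2}$.

For $e=uv$, let $\mathcal Y_e$ be the event that both $u$ and $v$ have a neighbour in $Y\setminus\{u,v\}$. It fails with probability at most $2(1-\lambda')^{pn-1}\le4\exp(-Q^{1/4})$. By (B1),
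\[
\Pr(e\in F)=(\lambda-\lambda')^2\,\Pr(\mathcal Y_e\text{ occurs and $e$ is not 2-bypassed}).
\]
So the sum in the lemma is at most $4\lambda^{-2}\E(|F|)+2n^2\exp(-Q^{1/4})=O(n^2Q^{-3/2})$.
\end{proof}

\begin{lemma}\label{lemH3}
$\E(|H_3|)=O(\e^{-(d-1)/2}n)$.
\end{lemma}

\begin{proof}
Let $\lambda_*=q\,t_{J+1}^d=\beta\eta^{(d-1)/2}(r_*/10)^d$. By the choice of $J$, we have $n\lambda_*\ge\min\{n,p^{-3}\}/32$. If $n\le p^{-3}$, then $r_*^d\ge10^d/(32\beta)\ge d^{d/2}$. In that case no edge is longer than $r_*$, and $H_3=\emptyset$. So assume that $n\lambda_*\ge p^{-3}/32$.

For an edge of rank $m\ge0$, we apply Lemma \ref{embed} with $\eta_m$ in place of $\eta$ and with $j=0$, $t=2$, $a=2^mr_*/20$. The corresponding value of $\lambda$ is
\[
\lambda_m=\lambda_*2^{d(m-1)}(m+2)^{1-d}.
\]
A given edge has rank $m$ with probability $O(2^{dm}r_*^d)=O(\e^{-(d-1)/2}2^{dm}\lambda_*)$. By Lemma \ref{dense}, summing over the ranks that can occur,
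\begin{align*}
\E(|H_3|)&=O\Big(\e^{-(d-1)/2}\sum_{m}2^{dm}\lambda_*\,n^2(\lambda_mpn)^{-3/2}\Big)\\
&=O\Big(\e^{-(d-1)/2}\,n\,(p^3n\lambda_*)^{-1/2}\sum_{m\ge0}2^{-dm/2}(m+2)^{3(d-1)/2}\Big)=O(\e^{-(d-1)/2}n).\qedhere
\end{align*}
\end{proof}

Theorem \ref{th1} follows from Lemma \ref{stretch}, \eqref{H1} and Lemmas \ref{lemH2} and \ref{lemH3}. \qed

\begin{Remark}
The spanner can be found in randomized polynomial time. The probabilities in \eqref{defEj} can be estimated by simulation. It is enough that $E_{j+1}$ contains the edges of $E_j$ for which the probability exceeds $1/2$, and none for which it is below $2/5$. This only changes the constant in Claim \ref{cl2}. For each candidate jump, the existence of a detour is decided by shortest path computations.
\end{Remark}

\section{Proof of Theorem \ref{th3}}
Write $|xy|$ for the distance in $P$, and $X_v$ for the point assigned to $v$. Let $k=2\lceil\log_2n\rceil$ and $s=2k/\e$. We first build a simple one-sided version of the pair decompositions of \cite{CK,AH}.

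\begin{lemma}\label{targets}
Each $x\in P$ can be given a family $\cF(x)$ of at most $4A(2s)^\kappa\log_2n$ subsets of $P\setminus\{x\}$ so that the following holds. For any two distinct points, one of them, say $x$, has a set $S\in\cF(x)$ that contains the other point $y$ and has diameter at most $|xy|/s$.
\end{lemma}

\begin{proof}
Let $b(x,r)$ be the number of points within distance $r$ of $x$. Call $i\in\mathbb Z$ a \emph{growth scale} for $x$ if $b(x,2^{i+2})\ge2b(x,2^{i-2})$. Each residue class modulo 4 contains at most $\log_2n$ growth scales. For each growth scale $i$, cover $\{y:2^i\le|xy|<2^{i+1}\}$ by at most $A(2s)^\kappa$ of its subsets, each of diameter at most $2^i/s$. Put these subsets in $\cF(x)$.

Suppose that $2^i\le|xy|<2^{i+1}$, and name the points so that $b(x,2^{i-2})\le b(y,2^{i-2})$. The two balls of radius $2^{i-2}$ are disjoint and lie within distance $2^{i+2}$ of $x$. So $i$ is a growth scale for $x$.
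\end{proof}

For every $W\subseteq V$, fix in advance a maximal spanning subgraph $F_W$ of $G[W]$ with no cycle of length at most $k$. This is the greedy spanner \cite{ADDJS} of the unweighted graph $G[W]$. By maximality, the ends of each edge of $G[W]$ are joined in $F_W$ by a path with fewer than $k$ edges. Also, $F_W$ has at most $2|W|$ edges. Otherwise it would have a subgraph of minimum degree at least 3, and hence a cycle of length at most $k$.

For each $x\in P$ and $S\in\cF(x)$, let $u$ be the vertex placed at $x$ and let $W$ be the set of vertices placed in $S\cup\{x\}$. Put into $H$ the edges of $F_W$ that are incident with $u$.

We bound $|H|$ by backwards analysis, as in Chan's proof \cite{Chan} of the sampling lemma for minimum spanning trees. Given $W$, the vertex $u$ is uniformly distributed in $W$. Its expected degree in $F_W$ is therefore at most 4, and
\[
\E(|H|)\le4\sum_{x\in P}|\cF(x)|=O_{A,\kappa}(\e^{-\kappa}n\log^{\kappa+1}n).
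\]

We check the stretch by induction on the length $\ell$ of an edge $uv$. By Lemma \ref{targets}, we may assume that $X_v\in S\in\cF(X_u)$, where $S$ has diameter at most $\ell/s$. The corresponding graph $F_W$ contains a path from $u$ to $v$ with fewer than $k$ edges. Its first edge is in $H$ and has length at most $\ell+\ell/s$. Each of its other edges has both ends in $S$, and so has length at most $\ell/s<\ell$. By induction, the ends of such an edge are at distance at most $2\ell/s$ in $H$. Therefore
\[
\dist_H(u,v)\le\ell+\frac\ell s+(k-2)\frac{2\ell}s\le(1+\e)\ell.
\]
This completes the proof. \qed

\section{Summary and open questions}
We have shown that a random embedding of any graph has a $(1+\e)$-spanner of near-linear size. For uniform points we found the optimal dependence on $n$, $\e$ and the minimum degree, in every dimension $d\ge2$.

Several questions remain. For arbitrary points in $\mathbb R^d$, Theorems \ref{th2} and \ref{th3} place the exponent of $\log n$ between $d$ and $d+1$, and we expect that $d$ is correct. Our upper bounds are in expectation, and we have not proved that $s_\e(\cX_G)$ is concentrated. Finally, it would be good to know whether the greedy spanner of $\cX_G$ attains the bound of Theorem \ref{th1}, and what can be said about the total length of a spanner in place of its number of edges.

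\begin{thebibliography}{99}
\bibitem{AH} M.~A. Abam and S. Har-Peled, New constructions of SSPDs and their applications, \emph{Computational Geometry} 45 (2012), 200--214.
\bibitem{Aetal} R. Ahmed, G. Bodwin, F.~D. Sahneh, K. Hamm, M.~J. Latifi Jebelli, S. Kobourov and R. Spence, Graph spanners: a tutorial review, \emph{Computer Science Review} 37 (2020), 100253.
\bibitem{ADDJS} I. Alth\"ofer, G. Das, D. Dobkin, D. Joseph and J. Soares, On sparse spanners of weighted graphs, \emph{Discrete and Computational Geometry} 9 (1993), 81--100.
\bibitem{Aw} B. Awerbuch, Complexity of network synchronization, \emph{Journal of the ACM} 32 (1985), 804--823.
\bibitem{CK} P.~B. Callahan and S.~R. Kosaraju, A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields, \emph{Journal of the ACM} 42 (1995), 67--90.
\bibitem{Chan} T.~M. Chan, Backwards analysis of the Karger--Klein--Tarjan algorithm for minimum spanning trees, \emph{Information Processing Letters} 67 (1998), 303--304.
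\bibitem{FP} A. Frieze and W. Pegden, Traveling in randomly embedded random graphs, arXiv:1411.6596.
\bibitem{FP1} A. Frieze and W. Pegden, Spanners in randomly weighted graphs: independent edge lengths, arXiv:2105.01718.
\bibitem{FP2} A. Frieze and W. Pegden, Spanners in randomly weighted graphs: Euclidean case, arXiv:2111.09875.
\bibitem{GS} J. Gudmundsson and M. Smid, On spanners of geometric graphs, \emph{International Journal of Foundations of Computer Science} 20 (2009), 135--149.
\bibitem{HL} S. Har-Peled and M.~C. Lusardi, Dependable spanners via unreliable edges, arXiv:2407.01466.
\bibitem{LS} H. Le and S. Solomon, Truly optimal Euclidean spanners, \emph{Proceedings of FOCS} 2019; arXiv:1904.12042.
\bibitem{MW} A. Mehrabian and N. Wormald, On the stretch factor of randomly embedded random graphs, \emph{Discrete and Computational Geometry} 49 (2013), 647--658.
\bibitem{NS} G. Narasimhan and M. Smid, \emph{Geometric Spanner Networks}, Cambridge University Press, 2007.
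\bibitem{Yao} A.~C. Yao, On constructing minimum spanning trees in $k$-dimensional spaces and related problems, \emph{SIAM Journal on Computing} 11 (1982), 721--736.
\end{thebibliography}

\end{document}
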